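\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbf W}
\newcommand{\K}{\mathbf K}
\newcommand{\U}{\mathbf U}
\newcommand{\M}{\mathbf M}
\newcommand{\G}{\mathbf G}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\bk}{\bar\kappa}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cp}{Cap}
\title{\bf Bilateral potential estimates for quasilinear Lane--Emden equations with absorption and measure data}
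\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents
\medskip

\noindent{\small{\bf Abstract.} We obtain matching upper and lower pointwise bounds for the renormalized solutions of $-\Delta_pu+|x|^{-\beta}g(u)=\mu$, where $\mu$ is a nonnegative measure and $g(t)/t^q$ is nondecreasing for some $q>p-1$. The bounds are given by a potential of Wolff type in which the mass of a ball is replaced by the part of it that can escape the absorption. For the Lane--Emden equation this part is the infimal convolution of $\mu$ with a Bessel capacity. The upper bound extends to signed measures, and exponential nonlinearities are included.}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain, $1<p<N$, $0\le\beta<N$ and $w(x)=|x|^{-\beta}$. Our subject is the pointwise size of the renormalized solutions of
\begin{equation}\label{P}
-\Delta_pu+w\,g(u)=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
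\end{equation}
where $\mu$ is a bounded Radon measure and $g$ is continuous and odd. Except in Theorem \ref{T3} we suppose that, for some $q>p-1$,
\begin{equation}\label{Hg}
t^{-q}g(t)\ \text{ is positive and nondecreasing on }(0,\infty).
\end{equation}
No upper bound on the growth of $g$ is required. We put $d(x)=\dist(x,\partial\Omega)$.

When $g=0$ and $\mu\ge0$, the theorem of Kilpel\"ainen and Mal\'y \cite{KM} (see also \cite{PV}) bounds $u$ from both sides by the Wolff potential
\[
\W^R[\mu](x)=\int_0^R\Big(\frac{\mu(B_r(x))}{r^{N-p}}\Big)^{\frac1{p-1}}\frac{dr}r ,
\]
with $R$ of order $d(x)$ in the lower bound and $R=2\diam\Omega$ in the upper one. With absorption, Baras and Pierre \cite{BP} determined the measures for which a solution exists when $p=2$, $\beta=0$ and $g$ is a power. For general $p$, Bidaut-V\'eron, Nguyen and V\'eron \cite[Theorems 1.1 and 1.2]{BNV} gave sufficient conditions of existence for power and exponential nonlinearities, together with the estimate
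\begin{equation}\label{old}
-C\,\W^{2\diam\Omega}[\mu^-]\le u\le C\,\W^{2\diam\Omega}[\mu^+].
\end{equation}
This estimate does not see the absorption and cannot be reversed. For instance, if $\beta=0$, $g(t)=t^q$ for $t>0$ and $\mu$ has a large constant density $f$, then $u\le f^{1/q}$, while the Wolff potential is of order $f^{1/(p-1)}$.

For $p=2$ and power absorption, Grigor'yan and Verbitsky \cite{GV} proved a lower bound in terms of Green potentials, and Labutin \cite{La} and Marcus and V\'eron \cite{MV} obtained sharp capacitary estimates of the maximal solution outside a closed set. Sufficient Wiener tests for $p\ne2$ are in \cite{NV}. For source terms, bilateral estimates are due to Phuc and Verbitsky \cite{PV} in the superlinear case and to Cao and Verbitsky \cite{CV,Ve} in the sublinear one. To our knowledge no bilateral estimate is available for \eqref{P} with a general measure, even for the equation $-\Delta u+u^q=\mu$.

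In this article we find the potential which replaces $\W$. For $\mu\ge0$, extended by zero outside $\Omega$, we set
\begin{equation}\label{kappa}
\kappa_\mu(x,r)=\sup\Big\{\|\nu\|:\ 0\le\nu\le\chi_{B_r(x)}\mu,\ \ \int_{\R^N}g(\W^r[\nu])\,w\,dy\le\|\nu\|\Big\},
\end{equation}
where $\|\nu\|$ is the total mass. For $x\neq0$ let $L(x,r)$ be the positive root of $g(L)\,(\W^r[w](x))^{p-1}=L^{p-1}$; it is the Keller--Osserman level at the scale $r$. We define
\begin{equation}\label{U}
\K^R[\mu](x)=\int_0^R\Big(\frac{\kappa_\mu(x,r)}{r^{N-p}}\Big)^{\frac1{p-1}}\frac{dr}r,\qquad
\U^R[\mu](x)=\sup_{0<r\le R}\min\big\{\K^r[\mu](x),\,L(x,r)\big\}.
\end{equation}
Clearly $\U^R\le\K^R\le\W^R$. Our main result is the following.

\begin{theorem}\label{T1}
Assume \eqref{Hg}. There is a constant $C$, depending only on $N,p,q,\beta$, with the following properties. Let $u$ be any renormalized solution of \eqref{P}.

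\noindent 1. For almost all $x\in\Omega$,
\begin{equation}\label{up}
-C\,\U^{2\diam\Omega}[\mu^-](x)\le u(x)\le C\,\U^{2\diam\Omega}[\mu^+](x).
\end{equation}
2. If $\mu\ge0$, then for almost all $x\in\Omega$,
\begin{equation}\label{low}
u(x)\ge C^{-1}\,\U^{d(x)/100}[\mu](x).
\end{equation}
\end{theorem}

Let $\mu\ge0$ and $r=d(x)/100$. Since $\U^R\le\max\{\U^r,L(\cdot,r)\}$ for all $R$, the theorem gives $u(x)\approx\U^r[\mu](x)$ wherever $u(x)$ exceeds a fixed multiple of $L(x,r)$. As $C$ does not depend on $\Omega$, any a.e.\ limit of solutions with data $\chi_{B_n(0)}\mu$ in the balls $B_n(0)$ satisfies $u\approx\U^\infty[\mu]$ a.e.\ in $\R^N$. By Lemma \ref{Lk} below we also get a superposition principle: if $u_1,u_2,u$ are solutions with nonnegative data $\mu_1,\mu_2,\mu_1+\mu_2$, then $u\le C(u_1+u_2+L(x,r))$.

For the Lane--Emden equation the potential can be written with the Bessel capacity. Let $\G_p$ be the Bessel potential of order $p$, $m=\frac q{q+1-p}$, and
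\[
\Cp(E)=\inf\{\|f\|_{L^m}^m: f\ge0,\ \G_p[f]\ge1\text{ on }E\},\qquad \Cp^r(E)=r^{N-pm}\Cp(E/r).
\]

\begin{theorem}\label{T2}
If $\beta=0$ and $g(t)=|t|^{q-1}t$ with $q>p-1$, then \eqref{up} and \eqref{low} hold with $\U^R[\mu](x)$ replaced by
\[
\int_0^R\Big(r^{p-N}\inf_{E\subset B_r(x)}\big\{\mu(B_r(x)\setminus E)+\Cp^r(E)\big\}\Big)^{\frac1{p-1}}\frac{dr}r ,
\]
the infimum being taken over Borel sets.
\end{theorem}

The nonlinearity $\operatorname{sign}(t)(e^{\tau|t|^\lambda}-1)$, $\tau>0$, satisfies \eqref{Hg} if $\lambda>p-1$. The next result covers every $\lambda>0$.

\begin{theorem}\label{T3}
Let $g$ be continuous, odd and nondecreasing, and let $t^{-q}g(t)$ be positive and nondecreasing on $[t_0,\infty)$, where $q>p-1$ and $t_0>0$. Let $\U$ be the potential associated with the function $g_0$ equal to $g(t_0)(t/t_0)^q$ on $[0,t_0]$ and to $g$ on $[t_0,\infty)$. Then Theorem \ref{T1} holds with $\U+t_0$ in place of $\U$ in \eqref{up}, and with $u+t_0$ in place of $u$ in \eqref{low}.
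\end{theorem}

These results apply to all solutions, in particular to those constructed in \cite{BNV} for such nonlinearities. They do not describe the decay of $u$ at $\partial\Omega$. Nor do they cover those functions $g$ in \cite[Theorem 1.1, part 2]{BNV} which fail \eqref{Hg} at infinity.

The main difficulty is that almost all of $\mu$ may be absorbed, so that no estimate involving $\mu(B)$ is of use. We follow the flux through a level set of $u$ back to its sources by means of a transport equation, and prove that a fixed part of the submeasure of $\mu$ so selected is admissible in \eqref{kappa}. The idea of replacing $\mu(B)$ by a localized extremal quantity comes from \cite{CV}. The form of Theorem \ref{T2} was suggested by the concave recursions on trees of Pemantle and Peres \cite{PP} and by the $\mu$-capacity of Dal Maso and Mosco \cite{DM}.

\section{Potentials and capacities}

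\subsection{Wolff potentials and maximal operators}

The constants $C,c$ depend only on $N,p,q,\beta$ and on the parameters shown as subscripts, and $\approx$ means comparability with such constants. If $B=B_r(x)$, then $aB=B_{ar}(x)$. Functions are identified with the measures they define. For a measure, or any nonnegative function of balls, we write
\[
[\sigma]_B=\big(r^{p-N}\sigma(B)\big)^{\frac1{p-1}},\qquad\text{and}\qquad \bk_\mu(x,r)=\big(r^{p-N}\kappa_\mu(x,r)\big)^{\frac1{p-1}}.
\]
Put $\Ga=g^{1/(p-1)}$ and $\bar q=q/(p-1)>1$. By \eqref{Hg},
\begin{equation}\label{Ga}
\Ga(at)\le a^{\bar q}\Ga(t)\quad(0<a\le1),\qquad \int_t^\infty\Ga^{-1/s}\le C_s\,t\,\Ga(t)^{-1/s}\quad(1\le s<\bar q).
\end{equation}
The weight $w$ is doubling, and
\begin{equation}\label{w}
[w]_B^{p-1}\approx r^p(r+|x|)^{-\beta}\le Cr^pw(y)\qquad\text{for }y\in B=B_r(x).
\end{equation}
Thus $w$ is an $A_1$ weight. If $\M$ is the Hardy--Littlewood maximal operator, we have
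\begin{equation}\label{M}
w(\{\M\sigma>t\})\le\frac Ct\int w\,d\sigma,\qquad \W^r[\sigma](y)^{p-1}\le Cr^p\,\M[\chi_{B_r(y)}\sigma](y).
\end{equation}
We denote by $\lambda_B$ the positive root of $\Ga(\lambda_B)[w]_B=\lambda_B$. By \eqref{Ga}, it changes by a bounded factor when $[w]_B$ does.

Set $\gamma_*=\frac{N(p-1)}{N-p}$. We fix $\gamma\in(p-1,q)$ so close to $p-1$ that
\[
\gamma<\gamma_1:=p-1+\frac{(\gamma-p+1)q}{q-\gamma}<\gamma_* .
\]
For $a>0$ let $\phi_a(t)=c\,a^{-1}(1+t/a)^{-\gamma/(p-1)}$, normalized to have integral $1$ on $(0,\infty)$. We shall often use Young's inequality in the form
\begin{equation}\label{Y}
\rho^{-1}|\xi|^{p-1}\le\e|\xi|^p\phi+C_\e\rho^{-p}\phi^{1-p}\quad(\phi>0),\qquad \phi_a(t)^{1-p}=Ca^{p-1}(1+t/a)^\gamma .
\end{equation}

\subsection{Estimates on potentials}

The measures $\nu$ occurring in \eqref{kappa} are called \emph{admissible}.

\begin{lemma}\label{Lk}
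Let $B=B_r(x)$.

\noindent(i) If $0\le\nu\le\chi_B\mu$, $A\ge1$ and $0<\e\le1$, then
$\|\nu\|\le C_{A,\e}\,\kappa_\mu(x,r)+\e\int g(A^{-1}\W^r[\nu])w$.

\noindent(ii) If $\nu$ is admissible, then $[\nu]_B\le C\lambda_B$ and $\int g(c\W^{16r}[\nu])w\le C\|\nu\|$.

\noindent(iii) $\kappa_\mu(x,r)\le C\kappa_\mu(x,r')$ for $r\le r'\le16r$, and $\kappa_{\mu_1+\mu_2}\le C(\kappa_{\mu_1}+\kappa_{\mu_2})$.
\end{lemma}

\begin{proof}
(i) We may suppose that the integral is at most $\|\nu\|/\e$. By \eqref{Hg}, the measure $(a/A)^{p-1}\nu$ is then admissible if $a^{q-p+1}=\e A^{1-p}$.

(ii) Some ball of radius $r/4$ centered in $B$ has $\nu$-measure at least $c\|\nu\|$, and on it $\W^r[\nu]\ge c[\nu]_B$. Hence $g(c[\nu]_B)\,w(17B)\le C\|\nu\|$, which gives the first claim. The second follows because $\W^{16r}[\nu]\le\W^r[\nu]+C[\nu]_B\chi_{17B}$.

(iii) The first inequality follows from (i) and (ii). For the second, split an admissible measure as $\nu_1+\nu_2$ with $0\le\nu_i\le\mu_i$, and apply (i) to the part of larger mass.
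\end{proof}

For $A=1$ the constant in (i) tends to $1$ as $\e\to1$. Applying this to the restriction of an admissible measure to a slightly smaller ball, we see that $\kappa_\mu(x,\cdot)$ is lower semicontinuous from the left, hence Borel. By (iii), $\K^R$ may be compared with sums of $\bk_\mu$ over geometric sequences of radii, and $\U^R[\mu_1+\mu_2]\le C(\U^R[\mu_1]+\U^R[\mu_2])$. If $\mu$ is concentrated on $\Omega$ and $x\in\Omega$, then $\kappa_\mu(x,r)$ is nonincreasing for $r\ge\diam\Omega$. Therefore $\K^\infty\le C\K^{2\diam\Omega}$ and
\begin{equation}\label{Uinf}
\U^\infty[\mu](x)\le C\,\U^{2\diam\Omega}[\mu](x).
\end{equation}

\begin{proposition}\label{Pcap}
In the situation of Theorem \ref{T2}, $\U^R[\mu]\approx\K^R[\mu]$ and
\[
\kappa_\mu(x,r)\approx\inf_{E\subset B_r(x)}\big\{\mu(B_r(x)\setminus E)+\Cp^r(E)\big\}.
\]
\end{proposition}

\begin{proof}
Here $L(x,r)=cr^{-p/(q+1-p)}$, and $\bk_\mu(x,r)\le CL(x,r)$ by Lemma \ref{Lk}(ii). Thus $\K^R\le\K^r+CL(x,r)$ for $r\le R$. If $\K^R\le L(x,R)$, then $\U^R=\K^R$. If $L(x,R)<\K^R<\infty$, choose $r$ with $\K^r=L(x,r)$. If $\K^R=\infty$, then $\K^r=\infty$ for all $r$, and $\U^R=\infty$. This proves the first claim.

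For the second we may assume, by scaling, that $B=B_r(x)=B_1(0)$. By \cite[Theorem 2.3]{BNV}, $\int\W^1[\nu]^q\approx\|\G_p[\nu]\|_{\bar q}^{\bar q}$, and $m$ is the conjugate exponent of $\bar q$. For admissible $\nu$, H\"older's inequality gives
\[
\|\nu\|\le\mu(B\setminus E)+\Cp(E)^{1/m}\|\G_p[\nu]\|_{\bar q}\le\mu(B\setminus E)+C\Cp(E)^{1/m}\|\nu\|^{1/\bar q},
\]
whence the upper bound for $\kappa_\mu$. Conversely, by Lemma \ref{Lk}(i),
\[
C\kappa_\mu(0,1)\ge\sup_{0\le\nu\le\chi_B\mu}\big(\|\nu\|-\|\G_p[\nu]\|_{\bar q}^{\bar q}\big)
=\sup_{\nu}\ \inf_{0\le f\in C_c}\Big(\int(1-\G_p[f])\,d\nu+c\|f\|_m^m\Big).
\]
The densities $d\nu/d\mu$ form a weak-$*$ compact convex set. The last expression is affine and continuous in $\nu$, and convex in $f$. By the minimax theorem \cite{Si}, the right-hand side equals $\inf_f\big(\int_B(1-\G_p[f])_+d\mu+c\|f\|_m^m\big)$. It remains to take $E=B\cap\{\G_p[f]\ge\frac12\}$.
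\end{proof}

\section{Renormalized solutions}

\subsection{Classical results}

Let $T_k$ be the truncation at the levels $\pm k$, and $\A(\xi)=|\xi|^{p-2}\xi$. A measure is \emph{diffuse} if it does not charge the sets of zero $p$-capacity. We write $\mu=\mu_0+\mu_s$, with $\mu_0$ diffuse and $\mu_s$ concentrated on such a set. Sobolev functions are taken quasicontinuous.

Following \cite{DMOP}, $u$ is a \emph{renormalized solution} of \eqref{P} if $g(u)w\in L^1(\Omega)$, $T_ku\in W^{1,p}_0(\Omega)$ for all $k>0$, $|\nabla u|^{p-1}\in L^s(\Omega)$ for $s<\frac N{N-1}$, and
\begin{equation}\label{ren}
-\Delta_pT_ku=\chi_{\{|u|<k\}}(\mu_0-g(u)w)+\alpha_k^+-\alpha_k^- .
\end{equation}
Here the $\alpha_k^\pm\ge0$ are diffuse, are concentrated on $\{u=\pm k\}$, and converge narrowly to $\mu_s^\pm$. If $\mu\ge0$, then $u\ge0$. We use the following known facts.

\smallskip
\noindent{\bf(R1)} \cite[Section 5]{DMOP} Let $v_k$ be renormalized solutions of $-\Delta_pv_k=\sigma_k$ in a bounded domain, with $\sup_k\|\sigma_k\|<\infty$. Along a subsequence, $v_k\to v$ and $\nabla v_k\to\nabla v$ a.e., $T_tv_k\rightharpoonup T_tv$ in $W^{1,p}_0$ for all $t$, and $\A(\nabla v_k)\to\A(\nabla v)$ in $L^1$.

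\smallskip
\noindent{\bf(R2)} \cite{BGO,DMOP}, \cite[Theorems 3.8 and 4.1]{BNV} If $\sigma\ge0$ is bounded and diffuse, problem \eqref{P} in a ball $O$ with datum $\sigma$ has a renormalized solution $v$, and
\[
0\le v\le C_W\W^{2\diam O}[\sigma],\qquad\int g(v)w\le\|\sigma\|,\qquad\int_{\{a<v<b\}}|\nabla v|^p\le(b-a)\|\sigma\|,
\]
with $C_W=C_W(N,p)$. Its equation may be tested with any $\varphi\in W^{1,p}_0(O)\cap L^\infty$ which is constant on $\{v>k\}$ for some $k$.

\smallskip
\noindent{\bf(R3)} \cite{HKM,MZ,Tr} If $-\Delta_pz\le0$ in $4B$, then $\sup_{3B}z\le C(\fint_{4B}z_+^\gamma)^{1/\gamma}$. If $z\ge0$ and $-\Delta_pz\ge-a$ in $3B$, where $a\ge0$ is a constant and $r$ is the radius of $B$, then
\begin{equation}\label{H}
r\Big(\fint_{2B}|\nabla z|^{p-1}\Big)^{\frac1{p-1}}\le C\Big(\inf_Bz+(ar^p)^{\frac1{p-1}}\Big).
\end{equation}
This is the weak Harnack inequality combined with the Caccioppoli inequality for small negative powers of $z+(ar^p)^{1/(p-1)}$.

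\begin{definition}
A function $u\ge0$ is a \emph{local solution} with datum $\mu\ge0$ in an open set $O$ if $|\nabla u|^{p-1}$ and $g(u)w$ are locally integrable, $-\Delta_pu+g(u)w=\mu$ in $\mathcal D'(O)$, and for every $t>0$,
\begin{equation}\label{loc}
T_tu\in W^{1,p}_{loc}(O),\qquad-\Delta_pT_tu+\chi_{\{u\le t\}}g(u)w\ge0 .
\end{equation}
\end{definition}

By \eqref{ren}, renormalized solutions with nonnegative data are local solutions. For a local solution,
\begin{equation}\label{mut}
\mu_t:=-\Delta_pT_tu+g(T_tu)w\ \ge\ \chi_{\{u>t\}}\,g(t)w
\end{equation}
is a diffuse Radon measure, and $\mu_t\rightharpoonup\mu$ locally as $t\to\infty$.

For $z\in W^{1,p}(B)$, $B$ of radius $r$, and $0<\eta<\frac12$, we introduce
\begin{gather*}
\E(z,B)=\sup_{a<b}\frac1{b-a}\int_{B\cap\{a<z<b\}}|\nabla z|^p,\qquad D(z,B)=\big(r^{p-N}\E(z,B)\big)^{\frac1{p-1}},\\
Q_\eta(z,B)=\inf\{l:\ |B\cap\{z>l\}|\le\eta|B|\}.
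\end{gather*}
Let $\bar z$ be a median of $z$ in $B$ and $D=D(z,B)$. The Sobolev--Poincar\'e inequality applied to $T_t(z-\bar z)$ gives, as in \cite{B6},
\begin{equation}\label{D1}
\frac{|B\cap\{|z-\bar z|\ge t\}|}{|B|}\le C\Big(\frac Dt\Big)^{\gamma_*},\qquad
\frac{|B\cap\{r|\nabla z|>t\}|}{|B|}\le C\Big(\frac Dt\Big)^{\frac{N(p-1)}{N-1}} .
\end{equation}
In particular $r^{-1}\int_B|\nabla z|^{p-1}\le C\E(z,B)$. Suppose next that $-\Delta_pz\le\sigma-\omega$ in $2B$, with measures $\sigma,\omega\ge0$. Testing with a cut-off function $\zeta$ and with $\zeta(\min\{z,b\}-a)_+/(b-a)$, we get
\begin{equation}\label{D2}
\E(z,B)+\omega(B)\le C\sigma(2B)+Cr^{-1}\int_{2B}|\nabla z|^{p-1}.
\end{equation}
Finally, let $u$ be a local solution near $\overline{4B}$ and $z=T_\La u$. Testing \eqref{mut} with $\zeta^p(\La-z)$ gives $\int_{2B}|\nabla z|^p\le C\La^pr^{N-p}+C\La g(\La)w(B)$. Hence, by \eqref{D2} applied to $-z$,
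\begin{equation}\label{D3}
D(T_\La u,B)+[\mu_\La]_B\le C\big(\La+\Ga(\La)[w]_B\big).
\end{equation}

\subsection{Applications}

The first lemma reduces the upper bound to local solutions. It is a reduced limit argument in the sense of \cite{MP}.

\begin{lemma}\label{Ldom}
Let $u$ be a renormalized solution of \eqref{P}, let $O\supset\overline\Omega$ be a ball, and let $\tilde g$ satisfy \eqref{Hg} and $\tilde g\le g$ on $(0,\infty)$. Then there is a local solution $v\ge u^+$ in $O$, for the nonlinearity $\tilde g$, with a datum $\tilde\mu\le\mu^+$. Moreover $T_tv\in W_0^{1,p}(O)$ and $\E(T_tv,O)\le\|\mu^+\|$ for all $t$.
\end{lemma}

\begin{proof}
The diffuse measures $\sigma_k=\chi_{\{|u|<k\}}\mu_0^++\alpha_k^++\chi_{\{u\ge k\}}g(k)w$ converge narrowly to $\mu^+$, and $-\Delta_pT_ku+g(T_ku)w\le\sigma_k$ in $\Omega$. Let $v_k$ be given by (R2) in $O$, for $\tilde g$ and $\sigma_k$. Testing both relations with $(T_ku-v_k)_+\in W_0^{1,p}(\Omega)$ gives $T_ku\le v_k$. Let $v$ be a limit of $v_k$ as in (R1). The inequality in \eqref{loc} passes to the limit, because $\limsup\chi_{\{v_k\le t\}}\le\chi_{\{v\le t\}}$. By Fatou's lemma, $\tilde g(v)w\in L^1(O)$, the energy bound holds, and $\tilde\mu:=-\Delta_pv+\tilde g(v)w\le\mu^+$. Lastly $\tilde\mu\ge0$, as the limit of the measures \eqref{mut}.
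\end{proof}

The next lemma is a one-step form of the Wolff estimates for signed data. It rests on the usual scheme of comparison with a homogeneous problem (cf.\ \cite{DuMi}).

\begin{lemma}\label{LQ}
There is $c_0=c_0(N,p)>0$ such that, for all $A\ge4$ and $\e>0$, one can find $\eta\in(0,\frac12)$ and $C_{A,\e}$ with the following property. If $z\in W^{1,p}(AB)\cap L^\infty$ and $-\Delta_pz\le\sigma-\omega$ in $4B$, with measures $\sigma,\omega\ge0$, then
\[
Q_\eta(z,B)+c_0\big(D(z,B)+[\omega]_B\big)\le Q_\eta(z,AB)+\e D(z,AB)+C_{A,\e}[\sigma]_{4B}.
\]
\end{lemma}

\begin{proof}
The cases $D(z,AB)=0$ or $\infty$ are trivial. So let $B$ have radius $1$, $Q_\eta(z,AB)=0$ and $D(z,AB)=1$, and put $b=\sigma(4B)$. By \eqref{D1} and \eqref{D2}, the left-hand side is at most $C_{A,\eta}+Cb^{1/(p-1)}$. It therefore suffices to treat small $b$. We write $o(1)$ for quantities tending to $0$ with $b$, uniformly in $z$, for fixed $A$ and $\eta$. Since $z_+$ is supported on a fraction at most $\eta$ of $AB$, \eqref{D1} gives $\|z_+\|_{L^\gamma(AB)}\le C_A\eta^{1/\gamma-1/\gamma_*}$.

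Let $\underline z$ minimize the $p$-energy among the functions of $z+W^{1,p}_0(4B)$ lying below $z$, and let $h=z-\underline z\ge0$. Then $-\Delta_p\underline z\le0$ and $\int\A(\nabla\underline z)\cdot\nabla T_1h\ge0$, so that
\[
\int_{\{h<1\}}(\A(\nabla z)-\A(\nabla\underline z))\cdot\nabla h\le b .
\]
For every $\tau>0$ we have $|\xi-\xi'|^p\le\tau|\xi|^p+C_\tau(\A(\xi)-\A(\xi'))\cdot(\xi-\xi')$. Hence, for $n\ge1$,
\[
\int_{\{h<1,\,|z|<2n\}}|\nabla h|^p\le C_A\tau n+C_\tau b .
\]
With $\psi_n(t)=\min\{1,(2-|t|/n)_+\}$, the function $\psi_n(z)T_1h\in W^{1,p}_0(4B)$ thus has $p$-energy at most $C_A(n^{1-p}+\tau n)+C_\tau b$. By \eqref{D1}, $|\{|z|>n\}|$ is uniformly small for large $n$. Choosing $n$, then $\tau$, then $b$, and using Poincar\'e's inequality, we find that $h$ and $\nabla h$ are $o(1)$ in measure in $4B$.

By (R3), $\underline z\le e:=C_A\eta^{1/\gamma-1/\gamma_*}$ in $3B$. Put $l=\inf_B(e-\underline z)$. Since $z\le e-l+h$ in $B$, we have $Q_\eta(z,B)\le e-l+o(1)$. By \eqref{H}, $\int_{2B}|\nabla\underline z|^{p-1}\le Cl^{p-1}$. The functions $|\nabla z|^{p-1}$ are uniformly integrable by \eqref{D1}, so $\int_{2B}|\nabla z|^{p-1}\le Cl^{p-1}+o(1)$. Now \eqref{D2} gives $D(z,B)+[\omega]_B\le Cl+o(1)$ with $C=C(N,p)$. Take $c_0=1/C$ and $\eta$ such that $e\le\e/2$.
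\end{proof}

For a ball $B$ of radius $r$, let $\ell_B(y)$ be the positive root of $r^pw(y)g(\ell)=\ell^{p-1}$. For a local solution $u$ we put
\[
\N_\La(B)=\Big(\fint_B\chi_{\{u>\La\}}\min\{u,\ell_B\}^{\gamma_1}\Big)^{1/\gamma_1}.
\]
By \eqref{w}, we always have $\N_\La(B)\le C\lambda_B$.

\begin{lemma}\label{LC}
Let $B=B_r(x)$, let $u$ be a local solution with datum $\mu$ near $\overline{4B}$, and put $D=D(T_\La u,4B)$. Suppose that $u\le\La/2$ on at least half of $4B$. Then

\noindent(i) $\min\{\bk_\mu(x,r),\La\}\le C(D+\Ga(\La)[w]_B)$;

\noindent(ii) $\N_\La(B)\le CD\,(D/\La)^{\gamma_*/\gamma_1-1}$, provided that $D\le c\La$.
\end{lemma}

\begin{proof}
{\it Step 1.} Put $\E=\E(T_\La u,4B)$ and $\psi(t)=\min\{1,(2t/\La-1)_+\}$. Let $\nu\ge0$ be diffuse and concentrated on $B$, with $[\nu]_B\le c_1\La$, and let $v$ be given by (R2) in $4B$. We claim that, if $c_1$ is small and $v\le u$, then
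\begin{equation}\label{C}
\int\psi(u)\,d\nu\le\int g(v)w+C\|\nu\|^{1-1/p}\E^{1/p}.
\end{equation}
Indeed, $v<\La$ outside $2B$. Take a cut-off function $\zeta$ supported in $3B$ and equal to $1$ on $2B$. Then $\varphi=\zeta\psi(u)$ equals $1$ on $\{v\ge\La\}$. Since $\psi(u)$ vanishes on half of $4B$, Poincar\'e's inequality gives $\|\nabla\varphi\|_p^p\le C\La^{1-p}\E$. Testing the equation of $v$ with $\varphi$ and using $\|\nabla T_\La v\|_p^p\le\La\|\nu\|$, we obtain \eqref{C}.

{\it Step 2: proof of (i).} By Lemma \ref{Lk}(ii) and \eqref{Hg}, a small multiple of a nearly extremal admissible measure is a measure $\nu\le\chi_B\mu$ such that
\[
[\nu]_B=c\min\{\bk_\mu(x,r),\La\}\le c_1\La/2,\qquad\int g(C_W\W^{16r}[\nu])w\le\tfrac14\|\nu\| .
\]
We approximate $d\nu/d\mu$ in $L^1(\mu)$ by functions in $C_c(B;[0,1])$ and use $\mu_k\rightharpoonup\mu$. A diagonal argument gives, along a sequence $k\to\infty$, measures $0\le\nu_k\le\chi_B\mu_k$ converging narrowly to $\nu$ in $\R^N$. Let $v_k$ be the corresponding solutions in $4B$. Testing their equation and \eqref{mut} with $T_1(v_k-T_ku)_+$ gives $v_k\le u$.

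The potentials $\W^{16r}[\nu_k]$ converge in measure to $\W^{16r}[\nu]$. Indeed, the contribution of small radii is uniformly small in measure by \eqref{M}, and the rest converges pointwise. Since $v_k\le\min\{u,C_W\W^{16r}[\nu_k]\}$, dominated convergence gives $\limsup\int g(v_k)w\le\frac14\|\nu\|$. Next, testing \eqref{mut} at the level $k>\La$ with $\zeta(1-\psi(u))$, we get
\[
\int(1-\psi(u))\,d\nu_k\le Cr^{-1}\int_{4B}|\nabla T_\La u|^{p-1}+g(\La)w(4B)\le C\E+Cg(\La)w(B).
\]
Adding \eqref{C} for $\nu_k$ and letting $k\to\infty$, we find $\|\nu\|\le C\E+Cg(\La)w(B)$.

{\it Step 3: proof of (ii).} Let $E_t=B\cap\{u>\La,\ \min\{u,\ell_B\}>t\}$. It suffices to show that
\[
|E_t|\le C\big(D/\max\{t,\La\}\big)^{\gamma_*}|B| .
\]
For $t\le\La$ this follows from \eqref{D1}. Let $t>\La$ and $|E_t|>0$. Take $\nu=a\,t^{p-1}|E_t|^{-p/N}\chi_{E_t}$, where $a>0$ is the largest number such that $a\le c_2$ and $[\nu]_B\le c_1\La$; the small constant $c_2$ is fixed below. The corresponding solution satisfies $v\le C_W\W^\infty[\nu]\le c_3t$, with $c_3=Cc_2^{1/(p-1)}\le1$. Since $(v-T_tu)_+$ vanishes on $E_t$ and $\mu_t\ge0$, testing with this function gives $v\le u$.

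On $E_t$ we have $r^pw\le t^{p-1}/g(t)$. Hence \eqref{M} yields $w(\{v>\tau\})\le C(t/\tau)^{p-1}\|\nu\|/g(t)$ for $\tau>0$. As $g(v)\le g(t)(v/t)^q$, it follows that $\int g(v)w\le Cc_3^{q-p+1}\|\nu\|\le\frac12\|\nu\|$ if $c_2$ is small. Now \eqref{C} gives $[\nu]_B\le CD$. If $D\le c\La$, this excludes $[\nu]_B=c_1\La$. So $a=c_2$, and $t^{p-1}|E_t|^{1-p/N}\le C\E$, as required.
\end{proof}

\section{Equations with absorption terms}

\subsection{Selection of the sources}

The first lemma extracts from the flux $-\A(\nabla u)$ the part which ends on a prescribed measure $\theta$. The function $H$ may be thought of as the probability of reaching $\theta$ before being absorbed. The construction is an Eulerian substitute for Smirnov's decomposition into curves \cite{Sm}.

\begin{lemma}\label{LF}
Let $u$ be a local solution with datum $\mu$ near the closure of a ball $B^*$, and let $0\le\theta\le\frac12\mu_\La$ have compact support in $B^*$. There exist a measure $0\le\nu\le\mu$ and a function $0\le H\le1$ on $B^*$, with $H=0$ on $\{u\le\La\}$, which have the following properties. For a ball $B'\subset B^*$ of radius $\rho$, for $s>1$ and for a Borel function $\phi\ge0$ with $\int_0^\infty\phi\le1$, put
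\begin{gather*}
X(B')=\rho^{-1}\int_{B'}H|\nabla u|^{p-1},\qquad Y(B')=\theta(B')+X(B'),\\
Z(B')=\nu(B')+\int_{B'}\big(H^sg(u)w+H|\nabla u|^p\phi(u)\big).
\end{gather*}
Then
\begin{equation}\label{Fg}
Z(B^*)\le C_s\|\theta\|,
\end{equation}
and, whenever $2B'\subset B^*$,
\begin{equation}\label{Fl}
Z(B')\le C_sY(2B'),\qquad\theta(B')\le\nu(2B')+CX(2B').
\end{equation}
\end{lemma}

\begin{proof}
Take a cut-off function $\xi$ equal to $1$ on $B^*$ and compactly supported in the domain of $u$. For $k>\La$ put $J_k=-\xi\big(\A(\nabla T_ku)-\A(\nabla T_\La u)\big)\in L^{p'}(\R^N)$. By \eqref{mut},
\[
\dv J_k=\xi\big(\mu_k-\mu_\La-(g(T_ku)-g(T_\La u))w\big)+\varrho_k,
\]
where $\varrho_k\in L^1$ vanishes in $B^*$. Thus $\dv J_k=\sigma_k-\theta-\omega_k$, with compactly supported measures $\sigma_k=\xi\mu_k+\varrho_k^+$ and
\[
\omega_k=\xi\mu_\La-\theta+\xi(g(T_ku)-g(T_\La u))w+\varrho_k^-\ \ge\ \tfrac12\chi_{B^*\cap\{u>\La\}}\,g(T_ku)w .
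\]

Fix $k$ and mollify at the scale $\delta$, obtaining smooth $J^\delta,\sigma^\delta,\theta^\delta,\omega^\delta$. Let $\Phi_t$ be the flow of $J^\delta$, let $a^\delta=\theta^\delta+\omega^\delta+\delta$, and set
\[
H^\delta(y)=\int_0^\infty\theta^\delta(\Phi_ty)\exp\Big(-\int_0^ta^\delta(\Phi_\tau y)\,d\tau\Big)dt\ \in[0,1].
\]
This function is continuous, is $C^1$ along the flow, and satisfies $J^\delta\cdot\nabla H^\delta=a^\delta H^\delta-\theta^\delta$. The chain rule along the flow gives, in the sense of distributions,
\[
\dv(H^\delta J^\delta)=H^\delta\sigma^\delta-\theta^\delta+\delta H^\delta,\qquad
\dv\big((H^\delta)^sJ^\delta\big)\ge(s-1)(H^\delta)^s\omega^\delta-s\theta^\delta .
\]
Let $H_k$ and $\nu_k\le\sigma_k$ be weak-$*$ limits of $H^\delta$ and $H^\delta\sigma^\delta$ as $\delta\to0$. Since $J^\delta\to J_k$ in $L^1$, we have $\dv(H_kJ_k)=\nu_k-\theta$, and so $\|\nu_k\|=\|\theta\|$. For $0\le\zeta\in C_c^\infty$, weak lower semicontinuity of convex integrals gives
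\begin{equation}\label{F1}
\frac{s-1}2\int_{B^*\cap\{u>\La\}}\zeta H_k^sg(T_ku)w\le s\int\zeta\,d\theta+\int|\nabla\zeta|H_k|J_k| .
\end{equation}
Let $\La\le a<b<k$. We test the inequality $\dv(H_kJ_k)\le\nu_k$ with $\zeta$ times a mollification of $(\min\{u,b\}-a)_+/(b-a)$. As $J_k\in L^{p'}$, we obtain
\begin{equation}\label{F2}
\frac1{b-a}\int_{B^*\cap\{a<u<b\}}\zeta H_k|\nabla u|^p\le\int\zeta\,d\nu_k+\int|\nabla\zeta|H_k|J_k| .
\end{equation}

Now let $k\to\infty$ along a sequence such that $H_k$ and $\nu_k$ have weak-$*$ limits $H$ and $\nu$. In $B^*$ we have $\nu_k\le\mu_k$, hence $\nu\le\mu$. The fields $J_k$ converge in $L^1$ to $J=-\xi\A(\nabla u)\chi_{\{u>\La\}}$. Therefore $\dv(HJ)=\nu-\theta$, and \eqref{F1}, \eqref{F2} pass to the limit. We may then redefine $H$ as $0$ on $\{u\le\La\}$. The limit of \eqref{F2} bounds the density of the image under $u$ of the measure $\zeta H|\nabla u|^p\,dy$, and this gives the estimates involving $\phi$. Taking $\zeta=1$ near the support of $\xi$ yields \eqref{Fg}. Taking for $\zeta$ a cut-off function between $B'$ and $2B'$ yields \eqref{Fl}.
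\end{proof}

The next lemma says that half of $\nu$ is essentially admissible. Its covering argument is related to the good-$\lambda$ inequalities of \cite{HJ,BNV}. Those inequalities do not suffice here, because $g$ need not be doubling.

\begin{lemma}\label{LT}
Let $B=B_r(x)$, and let $\theta,\nu,H$ be as in Lemma \ref{LF} with $B^*=16B$. Suppose that $X(16B)\le\|\theta\|$ and that, for some $K\ge1$, the measure $\theta$ is concentrated on the set of $y\in B$ such that
\begin{equation}\label{car}
\Ga(\La)[w]_{B_\rho(y)}\le K\La\qquad\text{for all }\rho\le r.
\end{equation}
Then there is a measure $0\le\nu'\le\chi_{2B}\nu$, with $\|\nu'\|\ge\frac12\nu(2B)$, such that $V=C_K^{-1}\W^{2r}[\nu']$ satisfies
\[
\int_{\{V>\La\}}g(V)\,w\le C\|\theta\| .
\]
\end{lemma}

\begin{proof}
For $t>0$ put
\[
A_t=16B\cap\{H^{1/4}g(u)>g(t)\}\subset\{u>t\},\qquad f_t=\chi_{A_t}H(u/t)^\gamma,\qquad F(t)=\int f_tw .
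\]
The function $F$ is nonincreasing. On $A_t$ we have $(u/t)^\gamma\le(g(u)/g(t))^{\gamma/q}$. Hence, by Fubini's theorem and \eqref{Fg},
\[
\int_0^\infty F(t)\,dg(t)\le C\int_{16B}H^{1+\frac14(1-\frac\gamma q)}g(u)w\le C\|\theta\| .
\]
Since $\int_{\{V>\La\}}g(V)w=\int_0^\infty w(\{V>\max\{t,\La\}\})\,dg(t)$, it suffices to find $\nu'$, independent of $t$, such that
\begin{equation}\label{goal}
w\big(\{\W^{2r}[\nu']>C_Kt\}\big)\le CF(t)\qquad\text{for all }t\ge\La .
\end{equation}
The set in \eqref{goal} lies in $4B$, and $w(\{\M f_t>1\})\le CF(t)$ by \eqref{M}. So we fix $t\ge\La$ and consider a point $y\in4B\setminus\{0\}$ with $\M f_t(y)\le1$. We put $\rho_y=\min\{r,|y|\}/100$.

\smallskip
{\it Step 1: a maximal estimate.} By \eqref{D3} and \eqref{car}, $[\theta]_{B'}\le C_K\La$ for every ball $B'$. Outside $A_t$ we have $H(u/t)^\gamma\le1$. Hence \eqref{Y} with $\phi=\phi_t$, together with \eqref{Fl}, gives
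\[
[Y]_{B_\rho(y)}\le\tfrac12[Y]_{B_{2\rho}(y)}+C_Kt\qquad(\rho\le2r).
\]
For $2r\le\rho\le4r$ we have $Y(B_\rho(y))\le C\|\theta\|$ by hypothesis, so $[Y]_{B_\rho(y)}\le C_K\La$. Iterating, and using \eqref{Fl} and \eqref{Fg} for $\nu''=\chi_{2B}\nu$, we get
\begin{equation}\label{max}
[Y]_{B_\rho(y)}\le C_Kt\quad(\rho\le4r),\qquad[\nu'']_{B_\rho(y)}\le C_Kt\quad(\rho>0).
\end{equation}

\smallskip
{\it Step 2: the radii larger than $\rho_y$.} Let $r_0\ge0$ be the least number with $\nu''(\{|\cdot|\le r_0\})\ge\frac12\|\nu''\|$. We define $\nu'=\chi_{\{|\cdot|\ge r_0\}}\nu''$, so that $\|\nu'\|\ge\frac12\|\nu''\|$. We claim that
\begin{equation}\label{large}
\int_{\rho_y}^{2r}[\nu']_{B_\rho(y)}\frac{d\rho}\rho\le C_Kt .
\end{equation}
If $|y|\ge r$, this is immediate from \eqref{max}. Otherwise put $\tau=|y|+r_0$. The integrand vanishes for $\rho\le r_0-|y|$, and $\max\{\rho_y,r_0-|y|\}\ge c\tau$. So the radii below $2\tau$ contribute at most $C_Kt$. The other radii contribute at most $C[\nu'']_{B_{2\tau}(y)}$, because $\|\nu'\|\le2\nu''(B_{2\tau}(y))$. This proves \eqref{large}.

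\smallskip
{\it Step 3: the radii smaller than $\rho_y$.} For $j\ge-1$ put
\[
\rho_j=16^{-j}\rho_y,\qquad B_j=B_{\rho_j}(y),\qquad b_j=(w(y)\rho_j^p)^{\frac1{p-1}},\qquad m_j=\operatorname*{ess\,inf}_{B_j}u .
\]
We have $w\approx w(y)$ in $B_{-1}$. Applying \eqref{H} to $T_\tau u-T_\tau m_{j-1}$, we get, for $\tau>0$ and $j\ge0$,
\begin{equation}\label{tel}
\rho_j\Big(\fint_{2B_j}|\nabla T_\tau u|^{p-1}\Big)^{\frac1{p-1}}\le C\big(T_\tau m_j-T_\tau m_{j-1}+\Ga(\tau)b_j\big).
\end{equation}
If $\theta(B_0)>0$, then $\Ga(\La)b_0\le C_K\La$ by \eqref{car}. Hence \eqref{D2} for $-T_\La u$ and \eqref{tel} give, in all cases,
\begin{equation}\label{th}
\sum_{j\ge0}[\theta]_{B_j}\le C_K\La .
\end{equation}
We call an index $j\ge0$ \emph{critical} if
\begin{equation}\label{crit}
\nu(8B_j)\le C_1t^{p-1}\rho_j^{-p}\int_{B_j}f_t ,
\end{equation}
where $C_1$ is a large constant. We claim that, given $\e>0$, one can choose $C_1$ so that every noncritical $j$ satisfies
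\begin{equation}\label{claim}
[X]_{B_j}\le\e[Y]_{B_{j-1}}+e_j,\qquad\text{where }\sum_je_j\le C_\e t .
\end{equation}
Fix $s\in(1,\bar q)$, with conjugate exponent $s'$, and put
\[
I(\tau)=\int_\tau^\infty\Ga^{-1/s},\qquad b(\tau)=I(\tau)\Ga(\tau)^{-1/s'}.
\]
The function $b$ decreases continuously from $\infty$ to $0$, and $b(\tau)\le C\tau/\Ga(\tau)$ by \eqref{Ga}. Define $l_j$ by $b(l_j)=b_j$.

\emph{The indices with $l_j\le t$.} On $\{u>l_j\}$ we use \eqref{Y} with $\phi=\chi_{(l_j,\infty)}\Ga^{-1/s}/I(l_j)$. By Young's inequality and the definition of $l_j$,
\[
\rho_j^{-p}H\phi(u)^{1-p}=\rho_j^{-p}I(l_j)^{p-1}Hg(u)^{1/s}\le\e'H^sg(u)w+C_{\e'}\rho_j^{-p}\big(b_j\Ga(l_j)\big)^{p-1}
\]
for any $\e'>0$. On $\{u\le l_j\}$ we use \eqref{tel} with $\tau=l_j$. Together with \eqref{Fl}, this gives the inequality in \eqref{claim} with $e_j=C_\e(T_tm_j-T_tm_{j-1}+b_j\Ga(l_j))$. The differences telescope. Since $(b_j)$ is a geometric sequence,
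\[
\sum_{l_j\le t}b_j\Ga(l_j)=\int_0^t\sum_{\tau\le l_j\le t}b_j\,d\Ga(\tau)\le C\int_0^tb\,d\Ga=Cs\int_0^tI\,d(\Ga^{1/s})\le Cs\big(I(t)\Ga(t)^{1/s}+t\big)\le Ct .
\]

\emph{The indices with $l_j>t$.} For these, $\sum b_j\le Cb(t)\le Ct/\Ga(t)$. On $A_t$ we use \eqref{Y} with $\phi=\phi_t$. By \eqref{Fl} and the failure of \eqref{crit},
\[
\rho_j^{-1}\int_{B_j\cap A_t}H|\nabla u|^{p-1}\le C\e'Y(2B_j)+C_{\e'}C_1^{-1}\nu(8B_j)\le\big(C\e'+C_{\e'}C_1^{-1}\big)Y(B_{j-1}),
\]
and the last factor in parentheses is as small as we wish. Define $t_n$ by $g(t_n)=2^{n/4}g(t)$. Outside $A_t$, the inequalities $2^{-n}<H\le2^{1-n}$ imply $u<t_n$. Therefore
\[
H|\nabla u|^{p-1}\le\sum_{n\ge1}2^{1-n}|\nabla T_{t_n}u|^{p-1}\qquad\text{outside }A_t .
\]
We have $(\sum_n2^{-n}x_n)^{1/(p-1)}\le C\sum_n(2^{-n/2}x_n)^{1/(p-1)}$ for $x_n\ge0$. Hence, by \eqref{tel}, the contributions of $B_j\setminus A_t$ to $[X]_{B_j}$, summed over these indices, are at most
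\[
C\sum_{n\ge1}2^{-\frac n{2(p-1)}}\Big(t_n+\Ga(t_n)\frac t{\Ga(t)}\Big)\le Ct ,
\]
because $t_n/t\le\Ga(t_n)/\Ga(t)=2^{n/(4(p-1))}$. This proves \eqref{claim}.

Let $j_1\le\infty$ be the first critical index. We sum \eqref{claim}, with a fixed small $\e$, and use \eqref{th} and \eqref{max}. This gives $\sum_{-1\le j<j_1}[Y]_{B_j}\le C_Kt$. Put $\rho(y)=\rho_{j_1}$, or $\rho(y)=0$ if $j_1=\infty$. By \eqref{Fl} and \eqref{large},
\begin{equation}\label{tail}
\int_{\rho(y)}^{2r}[\nu']_{B_\rho(y)}\frac{d\rho}\rho\le C_Kt .
\end{equation}

\smallskip
{\it Step 4: covering.} Let $E$ be the set of points $y$ as above with $\W^{2r}[\nu'](y)>(C_K+1)t$, where $C_K$ is the constant in \eqref{tail}. For $y\in E$ we have $\rho(y)>0$ and $\W^{\rho(y)}[\nu](y)>t$. By Vitali's lemma there are disjoint balls $B^i$ of the family $\{B_{\rho(y)}(y):y\in E\}$, with radii $r_i$, such that every ball of the family lies in some $5B^i$ with $\rho(y)\le2r_i$. By the second inequality in \eqref{M},
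\[
E\subset\bigcup_i\Big(5B^i\cap\big\{\M[\chi_{5B^i}\nu]\ge c\,t^{p-1}r_i^{-p}\big\}\Big).
\]
On each $5B^i$ the weight is comparable to a constant. The weak type inequality for $\M$ and \eqref{crit} then give $w(E)\le C\sum_i\int_{B^i}f_tw\le CF(t)$. This proves \eqref{goal}.
\end{proof}

\subsection{The flux through a level set}

Put $\iota=1$ if $\beta>p$, and $\iota=0$ otherwise.

\begin{proposition}\label{PF}
Let $B=B_r(x)$, let $u$ be a local solution with datum $\mu$ near $\overline{16B}$, and suppose that $\Ga(\La)[w]_B\le K\La$ with $K\ge1$. Then, for $0<\e<1$,
\[
[\mu_\La]_B\le C_{K,\e}\,\bk_\mu(x,2r)+C\N_\La(16B)+\e\big(\Ga(\e\La)+\iota\Ga(\La)\big)[w]_B ,
\]
where $C$ does not depend on $K$ or $\e$.
\end{proposition}

\begin{proof}
{\it Step 1: choice of $\theta$.} If $\beta\le p$ or $|x|\ge2r$, then by \eqref{w} every $y\in B$ satisfies \eqref{car}, with $CK$ in place of $K$. We then take $\theta=\frac12\chi_B\mu_\La$.

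Otherwise $[w]_B^{p-1}\approx r^{p-\beta}$. For a large $K_1$, define $r_1$ by $g(\La)r_1^{p-\beta}=K_1\La^{p-1}$. Then $(r_1/r)^{\beta-p}\le CK^{p-1}/K_1$, and by \eqref{D3},
\[
\mu_\La(B_{r_1}(0))\le Cg(\La)r_1^{N-\beta}\le C(r_1/r)^{N-\beta}g(\La)w(B).
\]
For a suitable $K_1=K_1(K,\e)$, this mass is accounted for by the term $\e\iota\Ga(\La)[w]_B$. We take $\theta=\frac12\chi_{B\setminus B_{r_1}(0)}\mu_\La$, and \eqref{car} holds with $C_{K,\e}$ in place of $K$.

In both cases it remains to estimate $\|\theta\|$. Let $\nu,H$ be given by Lemma \ref{LF} in $16B$.

\smallskip
{\it Step 2: the flux coming from outside.} Put $a=\N_\La(16B)$ and $\ell=\ell_{16B}$. We claim that, for any $\e_1>0$,
\begin{equation}\label{far}
X(16B)\le\e_1\|\theta\|+C_{\e_1}r^{N-p}a^{p-1}.
\end{equation}
If $a=0$, then $H=0$ a.e. Otherwise, by \eqref{Y} with $\phi=\phi_a$ and by \eqref{Fg}, it suffices to bound $r^{-p}a^{p-1}\int H(u/a)^\gamma$ by the right-hand side of \eqref{far}. The region $\{u\le\ell\}$ contributes at most $Cr^{N-p}a^{p-1}$, since $\gamma<\gamma_1$. On $\{u>\ell\}$ put $s=q/\gamma$ and $h=H(u/\ell)^\gamma$. By \eqref{Hg}, $r^{-p}\ell^{p-1}h^s\le CH^sg(u)w$. Hence, by Young's inequality and the definition of $\gamma_1$,
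\[
r^{-p}a^{p-1}H(u/a)^\gamma=r^{-p}\ell^{p-1}h\,(\ell/a)^{\gamma-p+1}\le\e'H^sg(u)w+C_{\e'}r^{-p}a^{p-1}(\ell/a)^{\gamma_1}.
\]
We integrate over $\{u>\max\{\La,\ell\}\}$ and use \eqref{Fg} again. This proves \eqref{far}.

\smallskip
{\it Step 3.} Fix $\e_1$ small, depending only on $N$ and $p$. By \eqref{far} and \eqref{Fl}, either $[\theta]_B\le Ca$, and we are done, or $X(16B)\le\|\theta\|$ and $\nu(2B)\ge\frac12\|\theta\|$. In the latter case Lemma \ref{LT} gives $\nu'\le\chi_{2B}\mu$ with $\|\nu'\|\ge\frac14\|\theta\|$. Since $V=0$ outside $4B$,
\[
\int g(\e V)w\le C\|\theta\|+g(\e\La)w(4B).
\]
By Lemma \ref{Lk}(i), for every $\e'\in(0,1]$,
\[
\tfrac14\|\theta\|\le C_{K,\e,\e'}\,\kappa_\mu(x,2r)+C\e'\big(\|\theta\|+g(\e\La)w(B)\big).
\]
Taking $\e'$ small in terms of $\e$ completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

Throughout, $x\in\Omega\setminus\{0\}$ is a point at which $u$ is finite and approximately continuous. Almost every point is of this kind.

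\begin{proof}[Proof of Theorem \ref{T1}, part 1]
Since $g$ is odd, and by \eqref{Uinf}, it suffices to find $\e_0>0$ such that
\begin{equation}\label{red}
\U^\infty[\mu^+](x)<\e_0\lambda\quad\Longrightarrow\quad u(x)\le C\lambda\qquad(\lambda>0).
\end{equation}
The constants below are chosen in the order $\eta,\delta,P,K,c_K,\e,\e_0$, and all depend only on $N,p,q,\beta$.

\smallskip
{\it Step 1: the constants $\eta$ and $\delta$.} Fix $\eta$ from Lemma \ref{LQ}, with $A=256$ and with $c_0/4$ in the role of $\e$. Let $v$ be a local solution near $\overline{256B}$, where $B=B_r(x)$, with datum $\tilde\mu$ and with a nonlinearity $\tilde g$ satisfying \eqref{Hg}. Quantities attached to $\tilde g$ carry a tilde, except for $\bk$, which in Steps 1 to 4 always refers to $\tilde g$. Put
\[
S_\La(B')=Q_\eta(T_\La v,B')+\tfrac{c_0}2D(T_\La v,B').
\]
This is nondecreasing in $\La$. Suppose that $S_\La(256B)\le\delta\La$ and $\tilde\Ga(\La)[w]_{4B}\le K\La$. For small $\delta$, Lemma \ref{LC}(ii) gives $\N_\La(64B)\le C\delta^{\gamma_*/\gamma_1-1}D(T_\La v,256B)$. We apply Lemma \ref{LQ} to $T_\La v$, with $\sigma=\tilde\mu_\La$ and $\omega=\tilde g(T_\La v)w$, and estimate $[\sigma]_{4B}$ by Proposition \ref{PF}. For a fixed small $\delta$, independent of $K$ and $\e$, we obtain
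\begin{multline}\label{step}
S_\La(B)+\tfrac{c_0}2D(T_\La v,B)+c\,\tilde\Ga\big(Q_\eta(T_\La v,B)\big)[w]_B\\
\le S_\La(256B)+C_{K,\e}\,\bk_{\tilde\mu}(x,8r)+C\e\big(\tilde\Ga(\e\La)+\iota\tilde\Ga(\La)\big)[w]_B .
\end{multline}
Here we used that $T_\La v\ge Q_\eta(T_\La v,B)$ on a fraction at least $\eta$ of $B$.

\smallskip
{\it Step 2: the scales.} We choose a radius $R_0$ and put $r_j=256^{-j}R_0$, $B_j=B_{r_j}(x)$ and $b_j=[w]_{B_j}$. There are two cases.

\emph{Case (a): $L(x,R)=\lambda$ for some $R$.} Then $\K^R[\mu^+](x)<\e_0\lambda$. Take $R_0=R/16$ if $\beta\le p$, and $R_0=\min\{R/16,|x|\}$ if $\beta>p$. By \eqref{w},
\begin{equation}\label{sumb}
b_j\le Cb_0,\qquad\sum_{j\ge0}b_j\approx\W^R[w](x)=\lambda/\Ga(\lambda),
\end{equation}
and $\sum b_j\approx b_0$ if $\beta>p$. Thus $\lambda_0:=\lambda_{B_0}\ge c\lambda$, and $\lambda_0\approx\lambda$ if $\beta>p$. For a large $P$ put $\La_0=P\lambda_0$ and
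\[
\tilde g(t)=\begin{cases}g(t)&\text{if }0\le t\le\lambda_0,\\ g(\lambda_0)(t/\lambda_0)^q&\text{if }\lambda_0\le t\le\La_0,\\ P^qg(t/P)&\text{if }t\ge\La_0.\end{cases}
\]
This function satisfies \eqref{Hg} and $g(t/P)\le\tilde g(t)\le g(t)$. Moreover $\tilde\Ga(\La_0)b_0=P^{\bar q-1}\La_0$.

\emph{Case (b): $L(x,r)>\lambda$ for all $r$.} Then $\K^\infty[\mu^+](x)<\e_0\lambda$. Also $\W^\infty[w](x)\le\lambda/\Ga(\lambda)$, which forces $\beta>p$. Take $\tilde g=g$, $\La_0=\lambda$ and a large $R_0$, to be fixed below. Then $\Ga(\lambda)\sum b_j\le C\lambda$.

In both cases let $v$ be given by Lemma \ref{Ldom} in a ball containing $\overline\Omega$ and $1000B_0$. There is $K=K(P)$ such that $\tilde\Ga(\La_0)[w]_{4B_j}\le K\La_0$ for all $j\ge0$. By Lemma \ref{Lk}(i) and (iii),
\begin{equation}\label{small}
\sum_{j\ge0}\bk_{\tilde\mu}(x,8r_j)\le C_P\e_0\lambda,\qquad\text{and}\qquad\iota\tilde\Ga(\La_0)\sum_{j\ge0}b_j\le C_P\lambda .
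\end{equation}

\smallskip
{\it Step 3: the initial estimate.} We claim that
\begin{equation}\label{init}
S_{\La_0}(B_0)\le\delta\La_0/2 .
\end{equation}
In case (b), the energy bound of Lemma \ref{Ldom} and Sobolev's inequality give $S_{\La_0}(B_0)\le C[\mu^+]_{B_0}$. So \eqref{init} holds for large $R_0$.

In case (a) we apply Proposition \ref{PF} in $4B_0$. We have $\N_{\La_0}(64B_0)\le C\lambda_0$, because $\tilde\Ga(\lambda_0)b_0=\lambda_0$. If $\e$ and then $\e_0$ are small in terms of $P$, it follows that $[\tilde\mu_{\La_0}]_{4B_0}\le C\lambda_0$, with $C$ independent of $P$. Let $z=T_{\La_0}v$, let $\zeta$ be a cut-off function between $2B_0$ and $4B_0$, and fix $n$ with $(n-p)q/\gamma\ge n$. Testing \eqref{mut} with $\zeta^n(1+\int_0^z\phi_{\lambda_0})$ gives
\[
\int\zeta^n\big(\tilde g(z)w+|\nabla z|^p\phi_{\lambda_0}(z)\big)\le C\lambda_0^{p-1}R_0^{N-p}+CR_0^{-1}\int\zeta^{n-1}|\nabla z|^{p-1}.
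\]
By \eqref{Y} and Young's inequality, for any $\e'>0$,
\[
R_0^{-1}\zeta^{n-1}|\nabla z|^{p-1}\le\e'\zeta^n|\nabla z|^p\phi_{\lambda_0}(z)+R_0^{-p}\lambda_0^{p-1}\big(\e'\zeta^n(z/\lambda_0)^q+C_{\e'}\big).
\]
Where $z\ge\lambda_0$ we have $R_0^{-p}\lambda_0^{p-1}(z/\lambda_0)^q\le C\tilde g(z)w$. So the terms with $\e'$ can be absorbed, and we find
\[
\fint_{2B_0}z^q\le C\lambda_0^q,\qquad R_0^{-1}\int_{2B_0}|\nabla z|^{p-1}\le C\lambda_0^{p-1}R_0^{N-p}.
\]
By Chebyshev's inequality and \eqref{D2}, $S_{\La_0}(B_0)\le C\lambda_0$, with $C$ independent of $P$. We fix $P\ge2C/\delta$, and \eqref{init} follows.

\smallskip
{\it Step 4: iteration.} Suppose that $\La\le\La_0$, $S_\La(B_j)\le\delta\La$ and $S_\La(B_{j+1})>\delta\La/4$. We apply \eqref{step} with $B=B_{j+1}$. One of the two terms of $S_\La(B_{j+1})$ exceeds $\delta\La/8$, and $\tilde\Ga(\La)b_j\le CK\La$. Hence the last two terms on the left of \eqref{step} add up to at least $2c_K\tilde\Ga(\delta\La/8)b_j$. We take $c_K$ so small that also $c_K\tilde\Ga(\delta\La/8)b_j\le\delta\La/2$ for all $j$ and all $\La\le\La_0$. For small $\e$ we get
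\begin{equation}\label{gain}
S_\La(B_{j+1})+c_K\tilde\Ga(\delta\La/8)b_j\le S_\La(B_j)+e_j,\qquad e_j:=C_{K,\e}\,\bk_{\tilde\mu}(x,8r_{j+1})+C\e\iota\tilde\Ga(\La_0)b_j .
\end{equation}
Put $\La_*=\min\{\lambda,\La_0\}\ge c\lambda$. By \eqref{small}, we can choose $\e$ and then $\e_0$ so that $\sum e_j\le\delta\La_*/4$. Define
\[
\La_{j+1}=\max\big\{\La_*,\ \La_j-\delta^{-1}c_K\tilde\Ga(\delta\La_j/8)b_j\big\}\in[\La_j/2,\La_j].
\]
We show by induction that
\begin{equation}\label{ind}
S_{\La_j}(B_j)+\sum_{i\ge j}e_i\le\delta\La_j .
\end{equation}
For $j=0$ this follows from \eqref{init}. Assume it for $j$. If $S_{\La_j}(B_{j+1})\le\delta\La_j/4$, then the left-hand side for $j+1$ is at most $\delta\La_{j+1}/2+\delta\La_*/4$. Otherwise \eqref{gain} bounds it by $\delta\La_j-c_K\tilde\Ga(\delta\La_j/8)b_j\le\delta\La_{j+1}$. This proves \eqref{ind}.

By \eqref{ind}, $u\le v\le\delta\La_j$ on at least half of $B_j$ for large $j$. Hence $u(x)\le\delta\La_\infty$, where $\La_\infty=\lim\La_j$. If $\La_\infty=\La_*$, which always happens in case (b), then \eqref{red} is proved. Otherwise \eqref{sumb} and \eqref{Ga} give
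\[
\frac{\lambda}{\Ga(\lambda)}\le C\sum_j\frac{\La_j-\La_{j+1}}{\tilde\Ga(\delta\La_j/8)}\le C\int_{\La_\infty}^\infty\frac{dt}{\Ga(\delta t/8P)}\le C\frac{\lambda'}{\Ga(\lambda')},\qquad\lambda'=\frac{\delta\La_\infty}{8P}.
\]
By \eqref{Ga} again, $\lambda'\le C\lambda$. This proves \eqref{red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, part 2]
Let $r\le d(x)/100$, and suppose that $\lambda:=\min\{\K^r[\mu](x),L(x,r)\}>0$. Put $r_j=4^{2-j}r$, $B_j=B_{r_j}(x)$ and $b_j=[w]_{B_j}$ for $j\ge0$. For a small $\tau\in(0,1)$ put $\La=\tau\lambda$, $z=T_\La u$ and $D_j=D(z,B_j)$. Since $\lambda\le L(x,r)$,
\begin{equation}\label{lb}
\Ga(\La)\sum_{j\ge0}b_j\le C\tau^{\bar q}\Ga(\lambda)\W^r[w](x)\le C\tau^{\bar q-1}\La .
\end{equation}
In particular $D_0\le C\La$, by \eqref{D3}. We show that the assumption $u(x)\le\e\La$ leads to a contradiction if $\e$ and then $\tau$ are small enough. This will prove \eqref{low}.

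Apply Lemma \ref{LQ} to $-z$, with $A=4$, $\e\le c_0/2$, $\sigma=g(\La)w$ and $\omega=0$, and sum over $j$. We have $Q_\eta(-z,B_0)\le0$, and $Q_\eta(-z,B_j)\to-z(x)$ as $j\to\infty$. Hence
\[
\frac{c_0}2\sum_{j\ge1}D_j\le u(x)+\e D_0+C_\e\Ga(\La)\sum_{j\ge0}b_j\le C\e\La ,
\]
provided that $\tau$ is small in terms of $\e$. By \eqref{D1}, medians of $z$ in $B_j$ and $B_{j+1}$ differ by at most $CD_j$, and these medians tend to $z(x)$. So for $j\ge1$ they are at most $C\e\La\le\La/2$. Lemma \ref{LC}(i) in the balls $B_{j+1}$ and \eqref{lb} now give
\[
\sum_{j\ge2}\min\{\bk_\mu(x,r_j),\La\}\le C\e\La .
\]
For small $\e$ no term can equal $\La$. By Lemma \ref{Lk}(iii), we conclude that $\K^r[\mu](x)\le C\e\La<\lambda$, which contradicts the definition of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Combine Theorem \ref{T1} with Proposition \ref{Pcap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
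Extend $g_0$ as an odd function; it satisfies \eqref{Hg}. The function $u$ solves \eqref{P} with the nonlinearity $g_0$ and the datum $\mu'=\mu+(g_0(u)-g(u))w$, and $(\mu')^\pm\le\mu^\pm+g(t_0)w$. If $L(x,r)>t_0$, then $\K^r[g(t_0)w](x)\le\Ga(t_0)\W^r[w](x)<t_0$. Thus $\U^R[g(t_0)w]\le t_0$, and the upper estimates follow from Theorem \ref{T1} and Lemma \ref{Lk}(iii).

For the lower estimate we repeat the proof of part 2, with $\kappa_\mu$ and $L$ built on $g_0$. We may assume that $\La=\tau\lambda\ge t_0$, since otherwise $\lambda\le t_0/\tau$. Then \eqref{lb} still holds. Inequality \eqref{D3} uses only the monotonicity of $g$. In the proof of Lemma \ref{LC}(i), the bound $g\le g_0+g(t_0)$ adds to $\int g(v_k)w$ the term $g(t_0)w(4B)\le Cg(\La)w(B)$, which is already present in the conclusion. The rest of the argument is unchanged.
\end{proof}

\end{document}
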